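\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GLp}{\operatorname{GL}^+(2)}
\newcommand{\SO}{\operatorname{SO}(2)}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\Wm}{W^+_{\mathrm{magic}}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{An elementary proof that rank-one convex isotropic functions on $\GLp$ with compact connected sublevel sets need not be polyconvex}
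\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In 2005, Mielke conjectured that a rank-one convex isotropic function on $\GLp$ is polyconvex if its sublevel sets are compact and connected. Voss, Ghiba, Martin and Neff found an explicit counterexample in 2020. We give a short, self-contained proof of their result for the same energy. Along each rank-one line, the energy is a maximum of explicit polyconvex functions, as one derivative in a scalar parameter shows. Three diagonal matrices exclude polyconvexity, and the sublevel sets are convex in logarithmic singular values. No criterion for ellipticity or polyconvexity is needed.
\end{abstract}

\tableofcontents

\section{Mielke's conjecture and its counterexample}

Polyconvexity and rank-one convexity are the classical sufficient and necessary conditions, respectively, for Morrey's quasiconvexity, which governs weak lower semicontinuity in the calculus of variations \cite{Ball,Dacorogna}. In planar elasticity, they are applied to energies on the group $\GLp$ of real $2\times2$ matrices with positive determinant. A function $W\colon\GLp\to\R\cup\{\infty\}$ is called
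\begin{itemize}
\item \emph{rank-one convex} if $t\mapsto W(F+tH)$ is convex on the interval $\{t\in\R\mid\det(F+tH)>0\}$ whenever $F\in\GLp$ and $H\in\R^{2\times2}$ has rank one;
\item \emph{polyconvex} if there is a convex function $P\colon\R^{2\times2}\times\R\to\R\cup\{\infty\}$ such that $W(F)=P(F,\det F)$ on $\GLp$;
\item \emph{objective and isotropic} if $W(Q_1FQ_2)=W(F)$ for all $F\in\GLp$ and $Q_1,Q_2\in\SO$.
\end{itemize}

For compact connected isotropic \emph{subsets} of $\GLp$, the corresponding notions of rank-one convexity and polyconvexity coincide, by a theorem of Cardaliaguet and Tahraoui \cite{CT} (see also \cite{CDMR}). This led Mielke to the following conjecture, which we state in the form considered in \cite{VGMN}.

\begin{conjecture}[Mielke \cite{Mielke}]\label{conj}
An objective, isotropic and rank-one convex function $W$ on $\GLp$ is polyconvex, provided that $S_c=\{F\in\GLp\mid W(F)\le c\}$ is compact and connected for every $c\in\R$.
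\end{conjecture}

Let $\lmax\ge\lmin>0$ denote the singular values of $F\in\GLp$. Voss, Ghiba, Martin and Neff tested the conjecture on the energy
\begin{equation}\label{eq:W0}
\begin{aligned}
W_0(F)&=\frac{\lmax}{\lmin}-\log\frac{\lmax}{\lmin}+\log\det F+\frac1{\det F}\\
&=\frac{\lmax}{\lmin}+2\log\lmin+\frac1{\det F}
\end{aligned}
\end{equation}
and obtained the following result.

\begin{proposition}[{\cite{VGMN}}]\label{prop:false}
Conjecture~\ref{conj} is false, and $W_0$ is a counterexample.
\end{proposition}

The example and the result are theirs; the contribution of this note is the proof in Section~\ref{sec:counter}. Section~\ref{sec:background} recalls two elementary facts and describes the earlier arguments.

\section{Background and preliminaries}\label{sec:background}

We write $\norm{\cdot}$ for the Euclidean norm of vectors and the Frobenius norm of matrices. If $H\in\R^{2\times2}$ has rank one, then $\det H=0$, so that
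\begin{equation}\label{eq:det}
\det(F+tH)=\det F+t\,\langle\Cof F,H\rangle
\end{equation}
is affine in $t$. Moreover, $(\lmax+\lmin)^2=\norm{F}^2+2\det F$ on $\GLp$, and hence
\begin{equation}\label{eq:sum}
\lmax+\lmin=\sqrt{(F_{11}+F_{22})^2+(F_{12}-F_{21})^2}\,.
\end{equation}
The right-hand side is the norm of a linear function of $F$ and therefore convex on $\R^{2\times2}$. Nothing else from this section enters the proof.

\subsection{Previous proofs}

In \cite{VGMN}, the rank-one convexity of $W_0$ is deduced from a system of differential inequalities for energies with a volumetric-isochoric split \cite{VGMNsharp}, which in turn rests on the ellipticity conditions of Knowles and Sternberg \cite{KS}. Polyconvexity is excluded by evaluating a criterion of \v{S}ilhav\'y \cite{SilhavyConv} (see also \cite{Mielke}). The sublevel sets are treated by separate estimates for compactness and by a connecting path made of four arcs.

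A second route goes through the function
\[
\Wm(F)=W_0(F)-\frac1{\det F}\,,
\]
which goes back to Astala, Iwaniec, Prause and Saksman \cite{AIPS} and was studied under this name in \cite{VMGN}. It arises from Burkholder's function by differentiating with respect to the exponent at $p=2$ and then applying the Shield transformation $W\mapsto\det F\cdot W(F^{-1})$. Its rank-one convexity thus follows from that of Burkholder's function, and it is known not to be polyconvex. Astala, Faraco, Guerra, Koski and Kristensen \cite{AFGKK} proved the much deeper result that $\Wm$ is quasiconvex with respect to diffeomorphisms. They also gave non-polyconvex modifications which blow up as $\det F\to0$.

\subsection{Related ideas}

The ingredients of our proof have a history. Rank-one convexity of isotropic planar functions was characterized by Aubert \cite{Aubert} and by \v{S}ilhav\'y \cite{Silhavy01,Silhavy04}, whose conditions use the sum and the product of the singular values and their interlacing under rank-one perturbations. We need only the simplest instance of interlacing, namely \eqref{eq:rho} below. Polyconvex functions of the form $\lmax+\lmin-\det F/\mu$ serve as separating functions for isotropic sets in \cite{CDMR}. The expression $(\mu-\lmax)(\mu-\lmin)$ also underlies the rank-one convex function of Burkholder and \v{S}ver\'ak, whose rescalings generate Burkholder's function by integration; see \cite{BMS,Guerra}. Finally, testing polyconvexity on finitely many matrices is a standard technique \cite[Chapter~5]{Dacorogna}.

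What we add is the maximum formula of Lemma~\ref{lem:max}, for which we know of no earlier reference. It replaces both the ellipticity criteria and the passage through Burkholder's function. It also requires no derivatives of singular values and no special treatment of the case $\lmax=\lmin$.

\section{The counterexample}\label{sec:counter}

\subsection{Two auxiliary results}

We begin with the sublevel sets, regarding the empty set as connected.

\begin{lemma}\label{lem:sublevel}
Every sublevel set $S_c$ of $W_0$ is compact and connected.
\end{lemma}

\begin{proof}
By the singular value decomposition, $\GLp$ consists of the matrices
\begin{equation}\label{eq:svd}
F=Q_1\diag\bigl(e^{(y+x)/2},\,e^{(y-x)/2}\bigr)\,Q_2\,,\qquad Q_1,Q_2\in\SO,\quad x\ge0,\quad y\in\R\,.
\end{equation}
Here $\lmax/\lmin=e^x$ and $\det F=e^y$, so $W_0(F)=g(x)+g(-y)$ with $g(t)=e^t-t$. Since $g$ is continuous and convex with $g(t)\ge|t|$, the set
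\[
C_c=\{(x,y)\in[0,\infty)\times\R\mid g(x)+g(-y)\le c\}
\]
is compact and convex. Thus $S_c$ is the image of the compact connected set $\SO\times C_c\times\SO$ under the continuous map \eqref{eq:svd}.
\end{proof}

For $\mu>0$ and $F\in\GLp$, let
\begin{equation}\label{eq:Pmu}
P_\mu(F)=\frac{2(\lmax+\lmin)}{\mu}-\frac{\det F}{\mu^2}+2\log\mu-2+\frac1{\det F}\,.
\end{equation}
By \eqref{eq:sum}, $P_\mu$ is the sum of a convex function of $F$ and a convex function of $\det F>0$. In view of \eqref{eq:det}, it is rank-one convex.

\begin{lemma}\label{lem:max}
If $F\in\GLp$ and $\lmin\le\rho\le\lmax$, then
\[
W_0(F)=\max_{0<\mu\le\rho}P_\mu(F)\,.
\]
\end{lemma}

\begin{proof}
Since $\det F=\lmax\lmin$,
\[
\frac{\partial}{\partial\mu}P_\mu(F)
=-\frac{2(\lmax+\lmin)}{\mu^2}+\frac{2\lmax\lmin}{\mu^3}+\frac2\mu
=\frac{2(\mu-\lmin)(\mu-\lmax)}{\mu^3}\,.
\]
Hence $\mu\mapsto P_\mu(F)$ increases on $(0,\lmin]$ and decreases on $[\lmin,\rho]$. Its maximum on $(0,\rho]$ is therefore
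\[
P_{\lmin}(F)=\frac{2\lmax}{\lmin}+2-\frac{\lmax}{\lmin}+2\log\lmin-2+\frac1{\det F}=W_0(F)\,.\qedhere
\]
\end{proof}

\subsection{Main properties of the energy}

The following statement contains Proposition~\ref{prop:false}.

\begin{proposition}\label{prop:main}
The energy $W_0\colon\GLp\to\R$ in \eqref{eq:W0} is objective, isotropic and rank-one convex, and all its sublevel sets are compact and connected. It is not polyconvex.
\end{proposition}

\begin{proof}
As a function of the singular values, $W_0$ is objective and isotropic. The sublevel sets are covered by Lemma~\ref{lem:sublevel}.

\medskip
\noindent\emph{Rank-one convexity.} Let $F\in\GLp$, let $H$ have rank one, and consider $F_t=F+tH$ on the interval where $\det F_t>0$. Choose a unit vector $\xi$ with $H\xi=0$. Then $\rho=\norm{F_t\,\xi}=\norm{F\xi}$ does not depend on $t$, and
\begin{equation}\label{eq:rho}
\lmin(F_t)\le\rho\le\lmax(F_t)\,,
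\end{equation}
because $\lmin(F_t)$ and $\lmax(F_t)$ are the extreme values of $\norm{F_t\,\eta}$ over unit vectors $\eta$. By Lemma~\ref{lem:max},
\[
W_0(F_t)=\max_{0<\mu\le\rho}P_\mu(F_t)\,.
\]
This is the maximum of a fixed family of convex functions of $t$, and so it is convex in $t$.

\medskip
\noindent\emph{Failure of polyconvexity.} For $r>0$, let
\[
A=\diag(1+6r,\,1+2r)\,,\qquad B=\diag(1+2r,\,1+6r)\,,\qquad M=(1+3r)\,\id\,.
\]
Since $(1+3r)^2=\frac14+\frac34(1+2r)(1+6r)$, we have
\[
(M,\det M)=\tfrac14\,(\id,1)+\tfrac38\,(A,\det A)+\tfrac38\,(B,\det B)\,.
\]
Polyconvexity of $W_0$ would therefore imply
\begin{equation}\label{eq:jensen}
W_0(M)\le\tfrac14\,W_0(\id)+\tfrac38\,W_0(A)+\tfrac38\,W_0(B)\,.
\end{equation}
Put $\ell=\log(1+3r)$. The second line of \eqref{eq:W0} gives
\[
W_0(M)\ge1+2\ell\,,\qquad W_0(\id)=2\,,\qquad W_0(A)=W_0(B)\le3+2\ell+1\,.
\]
Thus \eqref{eq:jensen} yields $1+2\ell\le\frac72+\frac32\ell$, that is, $\ell\le5$. This fails for large $r$.
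\end{proof}

\begin{remark}
The bound $\mu\le\rho$ in Lemma~\ref{lem:max} cannot be dropped, since $P_\mu(F)\to\infty$ as $\mu\to\infty$. Each $P_\mu$ is polyconvex, but the family used to represent $W_0$ depends on the rank-one line. The four matrices in \eqref{eq:jensen} admit no common $\rho$ between their singular values.
\end{remark}

\section{Conclusion}

We have recovered the full result of Voss, Ghiba, Martin and Neff directly from the definitions. The energy $W_0$ is rank-one convex because a single number separates the two singular values along an entire rank-one line. It is not polyconvex because it grows only logarithmically under dilations, and its sublevel sets are compact and connected because it is convex and coercive in logarithmic singular values. The argument makes no claim about quasiconvexity, for which we refer to \cite{AFGKK}.

\end{document}
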